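\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Homogeneous links, incompressible Seifert surfaces and the primes up to 31}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Banks proved that a non-split homogeneous link has a unique incompressible Seifert surface when the leading coefficient $a_g$ of its Alexander polynomial satisfies $|a_g|<4$. We find all the values of $|a_g|$ that force this conclusion: they are $1$ and the primes up to $31$.

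For each composite value we also construct alternating knots with arbitrarily many disjoint incompressible Seifert surfaces. Thus Juh\'asz's bound on disjoint minimal genus surfaces has no analogue for incompressible ones.
\end{abstract}

\tableofcontents

\section{Introduction}

By work of Crowell and Murasugi, extended by Cromwell \cite{Cr}, the degree of the Alexander polynomial of a homogeneous link determines its genus. The leading coefficient $a_g$ says something about how many Seifert surfaces there are. Juh\'asz obtained the following from sutured Floer homology.

\begin{theorem}[\cite{J} Corollary 2.4]\label{juhasz}
An alternating knot with $|a_g|<2^{n+1}$, where $n>0$, has at most $n$ pairwise disjoint, non-isotopic minimal genus Seifert surfaces.
\end{theorem}

Banks gave a geometric proof of the case $n=1$, and strengthened it.

\begin{theorem}[\cite{B1} Theorem 1.3]\label{banks}
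A non-split homogeneous link with $|a_g|<4$ has a unique incompressible Seifert surface.
\end{theorem}

Since then, Banks \cite{B2} has completed the classification, announced by Hirasawa and Sakuma, of the minimal genus Seifert surfaces for prime special alternating links. Baker and Manjarrez-Guti\'errez \cite{BM} have studied uniqueness of incompressible Seifert surfaces for knots whose top knot Floer group has rank two.

Two questions are left by Theorem \ref{banks}. Which other values of $|a_g|$ force uniqueness? And does the rest of Theorem \ref{juhasz} hold for incompressible surfaces? We answer both.

\begin{theorem}\label{main}
Let $a$ be a positive integer. Every non-split homogeneous link with $|a_g|=a$ has a unique incompressible Seifert surface if and only if
\[
a\in\{1,2,3,5,7,11,13,17,19,23,29,31\}.
\]
For every other value of $a$, uniqueness fails for some alternating knot.
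\end{theorem}

\begin{theorem}\label{many}
Let $a$ be composite and let $N\geq2$. There is an alternating knot $K$ with $|a_g|=a$ that has $N$ pairwise disjoint, non-isotopic incompressible Seifert surfaces, each of genus at most $g(K)+1$.
\end{theorem}

In particular, the number of disjoint incompressible surfaces jumps from one to unbounded at $|a_g|=4$.

Disjoint minimal genus surfaces give a factorisation of $a_g$, and this is what lies behind Theorem \ref{juhasz}. Surfaces of higher genus give no factorisation, so we need a different argument. We keep Banks' reduction to special alternating links, and then work with Tutte's three-coloured triangulations. Section \ref{prelim} recalls this material. In Section \ref{states} we show that a second incompressible surface produces a certain pair of configurations in the triangulation, and prove a partial converse. Section \ref{few} develops the estimates that exclude such a pair when $|a_g|$ is a small prime. Both theorems are proved in Section \ref{proofs}.

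\section{Preliminaries}\label{prelim}
\subsection{Links and Seifert surfaces}

\begin{convention}
Links are oriented, homogeneous and not split, and we write $a(L)$ for $|a_g|$. Seifert surfaces lie in the link exterior and are considered up to isotopy there. As the Alexander polynomial is not zero, an oriented spanning surface with no closed components is connected. The \emph{canonical surface} of a homogeneous diagram is the one given by Seifert's algorithm. It has minimal genus \cite{Cr}.
\end{convention}

Two disjoint incompressible Seifert surfaces are isotopic only if they are parallel \cite{W}. We also use the following two results.

\begin{theorem}[\cite{K} Theorem A]\label{kak}
If $R$ is an incompressible Seifert surface for $L$, and is not the only one, then there is another that is disjoint from $R$ and not isotopic to it.
\end{theorem}

\begin{proposition}[\cite{B1} Section 2.5]\label{fibre}
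Let $R$ be a Murasugi sum of an incompressible Seifert surface $R_1$ and a fibre surface. Then $\partial R$ has a unique incompressible Seifert surface if and only if $\partial R_1$ does.
\end{proposition}

To \emph{double} a crossing is to replace it by two adjacent crossings of the same sign joining the same Seifert circles. This plumbs a Hopf band onto the canonical surface. It preserves $a(L)$ and the properties of being alternating and special. By doubling crossings between distinct components we can turn any link into a knot.

\begin{lemma}[see \cite{B1} Section 5.1]\label{reduce}
If $a(L)=1$ then $L$ is fibred. If $a(L)$ is prime and $L$ has more than one incompressible Seifert surface, then the same holds for a link $L'$, with $a(L')=a(L)$, that has a special alternating diagram whose Seifert graph is 2--connected and has no multiple edges.
\end{lemma}
\begin{proof}
The canonical surface is a Murasugi sum of the surfaces given by the blocks of the Seifert graph. The number $a$ is multiplicative, and summands with $a=1$ are fibres \cite{B1}. In the prime case Proposition \ref{fibre} lets us discard all summands but one. If two crossings join the same Seifert circles, a flype makes them into a doubled crossing, and we remove a Hopf band. Repeat this.
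\end{proof}

\subsection{Trinities}

\begin{definition}
A \emph{trinity} $\T$ is a triangulation of $\mathbb S^2$, possibly with multiple edges, whose vertices are properly coloured violet, emerald and red. A triangle is \emph{positive} or \emph{negative} according to the cyclic order of its colours. There are $n=n(\T)$ triangles of each sign, and $n+2$ vertices.

Each colour gives a digraph on the vertices of that colour. For each edge with neither end of that colour, it has an arc from the opposite vertex of the adjacent positive triangle to that of the adjacent negative triangle. The arcs around a vertex of another colour form a directed cycle.
\end{definition}

\begin{theorem}[Tutte \cite{T}, Berman \cite{Be}; see \cite{KM}]\label{tutte}
The number $a(\T)\geq1$ of directed spanning trees with a given origin depends on neither the colour nor the origin. Fix a \emph{root} triangle. Then $a(\T)$ is the number of ways to match the other triangles of the same sign with incident vertices outside the root. The corresponding incidence matrix has determinant $\pm a(\T)$.
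\end{theorem}

The Seifert graph of a special alternating diagram of $L$ is a plane bipartite graph. Colour its vertices violet and emerald, and cone off each face to a red vertex. This gives a trinity whose red digraph is Murasugi's digraph, so $a(\T)=a(L)$ (see \cite{B1} Section 3.2).

\begin{lemma}\label{product}
Cut $\T$ along a 3--cycle and cap off each side with a triangle, giving $\T_1$ and $\T_2$. Then $n(\T)=n(\T_1)+n(\T_2)-1$ and $a(\T)=a(\T_1)a(\T_2)$.
\end{lemma}
\begin{proof}
One cap is negative, say that of $\T_1$. Take it as the root of $\T_1$, and choose a common negative root for $\T$ and $\T_2$. The matrix for $\T$ is then block triangular, with the other two matrices on its diagonal.
\end{proof}

\begin{definition}
A trinity is \emph{simple} if it has no multiple edges and $n>1$. It then has $n\geq4$ and a 4--valent vertex. It is \emph{irreducible} if, in addition, every 3--cycle bounds a triangle.

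A \emph{stopping set} is a non-empty set of triangles of one sign such that no vertex lies in exactly one of them.
\end{definition}

\begin{lemma}\label{stop}
If $\T$ contains a stopping set then $a(\T)\geq2$.
\end{lemma}
\begin{proof}
Take a matching as in Theorem \ref{tutte}. From a triangle of the set other than the root, pass to its matched vertex, and then to another triangle of the set at that vertex. Repeating this produces an alternating cycle, and so a second matching.
\end{proof}

In a simple trinity the negative triangles form a stopping set. By Lemmas \ref{product} and \ref{stop}, a simple trinity with $a(\T)$ prime is irreducible.

\section{Surfaces disjoint from the canonical surface}\label{states}

Fix a special alternating diagram of $L$ with 2--connected Seifert graph. Let $\T$ be its trinity and $R$ its canonical surface.

\begin{definition}
A \emph{block} is a set of triangles of one sign at a red vertex. Two disjoint blocks at the same vertex \emph{cross} if some two triangles of one separate some two triangles of the other in the cyclic order. For a collection $P$ of disjoint blocks, the bipartite graph $G_V(P)$ has an edge for each triangle of $P$, joining its block to its violet vertex. Define $G_E(P)$ in the same way using emerald vertices.

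A \emph{system} is a non-empty collection $P$ of disjoint, non-crossing blocks of one sign for which neither $G_V(P)$ nor $G_E(P)$ has a bridge. In particular each block has at least two triangles. An \emph{obstruction} is a negative system $P$ together with a positive system $Q$, such that no block of $P$ crosses a block of $Q$.
\end{definition}

We use the normal form of Gabai \cite{G1} and Banks \cite{B2}. Chord diagrams on the same discs appear in the work of K\'alm\'an and Mathews \cite{KM} on contact structures.

Let $M$ be the complementary sutured manifold to $R$, with horizontal boundary $R_-\cup R_+$. The faces of the Seifert graph give discs $W_r$, one for each red vertex $r$, that cut $M$ into two balls $B_1,B_2$. The sutures divide $\partial W_r$ into arcs, one for each triangle at $r$. With suitable labelling, the arcs of negative triangles lie in $R_-$ and the others in $R_+$. These arcs cut $R_-$ into one disc for each Seifert circle, with the violet discs on $\partial B_1$ and the emerald discs on $\partial B_2$. For $R_+$ the two balls are exchanged.

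A \emph{state} is a family of disjoint chords in the discs $W_r$ pairing up the points of the sutures. Each complementary region determines a block, possibly of size one. In each ball the chords and sutures form closed curves, and capping these with disjoint discs gives a Seifert surface $S$. It divides $M$ into $Y_-\supset R_-$ and $Y_+\supset R_+$. The planar surfaces $Y_-\cap\partial B_1$ and $Y_-\cap\partial B_2$ are regular neighbourhoods of the graphs $G_V$ and $G_E$ of all the negative blocks.

Suppose an arc $\rho$ in a negative region joins two different chords and separates its component of $Y_-\cap\partial B_i$. Equivalently, the two chords lie on the same disc of $S\cap B_i$. Then $\rho$ and an arc in that disc bound a disc in $Y_-\cap B_i$. Pushing $S$ across it splits the block in two along $\rho$. It also splits a disc of $S$ in $B_i$, and attaches a band to $S$ in the other ball. Call this isotopy a \emph{negative fold}, and define positive folds similarly.

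\begin{proposition}\label{necessary}
If $L$ has more than one incompressible Seifert surface then $\T$ has an obstruction.
\end{proposition}
\begin{proof}
By Theorem \ref{kak} there is an incompressible Seifert surface $S\subset M$ parallel to neither $R_-$ nor $R_+$. Isotope it to meet the discs $W_r$ only in arcs. A disc in the interior of $S$ whose boundary misses these arcs misses them altogether. So $S$ meets each ball in an incompressible surface, that is, in discs. Thus $S$ is given by a state, and this remains true after any fold.

Suppose a triangle in a negative block of size at least two gives a bridge of $G_V$ or $G_E$. A fold then splits it off from its block. Do this for as long as possible. Some negative block of size at least two remains, as otherwise $S$ is parallel to $R_-$. The remaining such blocks form a system $P$. Starting again from the original state, obtain a positive system $Q$ in the same way. Both refine blocks of the original state, so they do not cross.
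\end{proof}

\begin{proposition}\label{sufficient}
Let $(P,Q)$ be an obstruction in which each system has at most one block at each red vertex. Suppose no block is a cut vertex of $G_V(P)$, $G_E(P)$, $G_V(Q)$ or $G_E(Q)$. Then $L$ has more than one incompressible Seifert surface.
\end{proposition}
\begin{proof}
Consider the states in which every block of $P$ or $Q$ is contained in a block of the state. These exist because the blocks do not cross. Choose one with $\chi(S)$ maximal.

A negative fold cannot divide a block of $P$. Indeed, any two triangles of that block are joined, in each of $G_V(P)$ and $G_E(P)$, by a path that uses only other red vertices, and such a path misses $\rho$. So the new state is again one of those considered. By maximality the new band joins two different discs, and hence the folded surface is the surface of the new state. We may therefore fold until no negative fold is possible.

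Now $S$ retracts to a graph with a vertex for each disc and an edge for each chord. Similarly $Y_-$ retracts to a graph with a vertex for each ball of $Y_-\cap B_i$ and an edge for each negative region. The inclusion gives a map of graphs, which is an immersion since there are no folds. It is not injective, because a block of size at least two has at least two chords. Hence $\pi_1(S)\to\pi_1(Y_-)$ is injective and not surjective (see \cite{St}). The same argument applies to $Y_+$. So $S$ is incompressible and not parallel to $R$.
\end{proof}

\section{Trinities with few spanning trees}\label{few}
\subsection{Bounding size}

A \emph{twist} between two vertices $z,z'$ of the same colour is a pair of triangles that share an edge and have $z,z'$ as their other vertices. For a simple trinity, let $m(\T)$ be the largest number of twists between two vertices. A \emph{bipyramid} is the suspension of a cycle of even length $n$. It has $a=n/2$ and $m=n$. For a family $\U$ of simple trinities, let $n(\U)$ be the sum of the values of $n$, let $a(\U)$ be the product of the values of $a$, and let $m(\U)$ be the largest value of $m$.

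\begin{construction}\label{collapsing}
Let $\T$ be irreducible and not a bipyramid, and suppose there are $m=m(\T)\geq2$ twists between $z$ and $z'$. The paths of length two from $z$ to $z'$ cut $\T$ into quadrilaterals. Those with no interior vertex are the twists. Close up each other quadrilateral $zvz'v'$ by gluing $zv$ to $z'v$ and $zv'$ to $z'v'$. This gives a non-empty family $\U=\{\U_i\}$ of simple trinities with $n(\U)=n(\T)-m$.
\end{construction}

\begin{lemma}\label{collapse}
We have $m(\U)\leq2m$, and there are integers $k\geq m/2$ and $c_i\geq1$ with
\begin{equation}\label{count}
a(\T)=a(\U)\Big(k+\sum_i\frac{c_i}{a(\U_i)}\Big).
\end{equation}
Moreover $z,z'$ can be chosen so that $a(\T)\geq2a(\U)$.
\end{lemma}
\begin{proof}
A pair of vertices of $\U_i$ that includes the identified vertex has at most $m+m$ twists. Any other pair has at most $m+2$, as only the two glued edges can give new ones.

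Use the digraph of the colour of $z$. Each arc lies in one quadrilateral, and identifying $z$ with $z'$ gives a digraph with $a(\U)$ directed spanning trees. We may assume that $k\geq m/2$ of the arcs in twists run from $z$ to $z'$. Sort the trees with origin $z$ by the quadrilateral in which they enter $z'$. This gives \eqref{count}, where $c_i$ counts the spanning trees with origin $z$ of the digraph in the $i$th quadrilateral $zvz'v'$.

By irreducibility, each edge inside this quadrilateral at $v$ ends at an interior vertex. The arc across it therefore lies on a directed cycle in the quadrilateral. These arcs connect $z$ to $z'$, so there is a directed path from $z$ to $z'$ in the quadrilateral. Every other vertex can be reached from $z$ or $z'$, so $c_i\geq1$.

The last claim follows from \eqref{count} unless $m=2$. In that case take a 4--valent vertex with link $z_1z_2z_3z_4$. Either $z_1,z_3$ or $z_2,z_4$ may be used; call the resulting families $\U$ and $\U'$. Exactly $a(\U)$ trees with origin $z_1$ use an arc around the 4--valent vertex. The rest are the trees of the trinity formed by deleting that vertex and closing the gap so that $z_2$ meets $z_4$. Counting in the colour of $z_2$ shows that there are $a(\U')$ of them. So $a(\T)=a(\U)+a(\U')$, and we choose the smaller term.
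\end{proof}

\begin{lemma}\label{size}
\begin{itemize}
\item[(1)] A simple trinity has $a\geq n/2$. Unless it is a bipyramid, it has $a\geq n-3$.
\item[(2)] A family with at least two members has $a\geq n-4$.
\item[(3)] A family with $a\leq15$ and $n\geq16$ has $m\geq9$.
\end{itemize}
\end{lemma}
\begin{proof}
Note that $pq/4\geq p+q-4\geq(p+q)/2$ for $p,q\geq4$. So the bound $a\geq n/2$ passes from trinities to families, and (2) follows from (1).

We prove (1) by induction. Let $\T$ not be a bipyramid. If it is reducible, Lemma \ref{product} gives $a\geq n-3$. Otherwise apply Lemma \ref{collapse}. If $m=2$ then $a\geq n(\U)=n-2$. If $m\geq3$ then
\[
a\geq k\,n(\U)/2+1\geq2k+n(\U)-3\geq n-3.
\]
In each case $n\geq6$, so $n-3\geq n/2$.

For (3), cut along 3--cycles until all pieces are irreducible. This keeps $a$ and does not decrease $n$. By (1), three or more pieces with $a\leq15$ would have $n\leq14$. If there are two pieces, one has $a=2$ or $a=3$. The other then has $a\leq7$ and $n\geq12$, or $a\leq5$ and $n\geq10$. It is a bipyramid, and regluing destroys at most one of the twists between its poles. Thus $m\geq9$.

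Finally, suppose we have one irreducible trinity with $m\leq8$, and apply Lemma \ref{collapse}. If $m\leq4$ then $a(\U)\leq7$ and $n(\U)\geq12$. So $\U$ is a single bipyramid, contradicting $m(\U)\leq8$. If $m\in\{5,6\}$ then $a(\U)\leq4$ and $n(\U)\geq10$. If $m\in\{7,8\}$ then $a(\U)\leq3$ and $n(\U)\geq8$. Both contradict $a(\U)\geq n(\U)/2$.
\end{proof}

\subsection{Hexagons}

In this subsection $\T$ is irreducible and $a=a(\T)$ is prime.

Let $\Lambda$ be the group of integer functions on the vertices, modulo those that are constant on each colour class with the three constants summing to zero. Summing over each positive or negative triangle gives maps $\mu_\pm\colon\Lambda\to\Z^n$, as in \cite{CW}. By Theorem \ref{tutte} they have determinant $\pm a$. Since each edge lies in one triangle of each sign, for every vertex $z$ we have
\begin{equation}\label{balance}
\sum_{\tau\ni z}\mu_+(\phi)_\tau=\sum_{\omega\ni z}\mu_-(\phi)_\omega .
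\end{equation}
Let $U=\mu_+\mu_-^{-1}$, a rational matrix. A \emph{relation} modulo a prime $\ell$ is a non-zero function from the triangles of one sign to $\Z/\ell$ whose sum at every vertex is zero.

\begin{lemma}\label{orthogonal}
The matrix $U$ is orthogonal, and $aU$ is an integer matrix with no entry divisible by $a$. Every relation is nowhere zero.
\end{lemma}
\begin{proof}
Multiplying \eqref{balance} by $\phi(z)$ and summing gives $|\mu_+(\phi)|=|\mu_-(\phi)|$. The matrix $aU=\pm\mu_+\operatorname{adj}(\mu_-)$ has rank at most one modulo $a$. If one entry vanished modulo $a$, a whole row or column of $U$ would be integral. Then some column of $U$ would have a single non-zero entry. By \eqref{balance} a positive and a negative triangle would have the same vertices, which is impossible.

A relation on negative triangles lies in the left kernel of $\mu_-$ modulo $\ell$. So $\ell=a$ and this kernel is one-dimensional. It contains the rows of $aU$, which are nowhere zero. The other sign is symmetric.
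\end{proof}

A \emph{negative hexagon} is a disc $H$ in $\T$, bounded by an embedded cycle $z_1\cdots z_6$, in which every boundary edge lies on a negative triangle. Opposite vertices of the cycle have the same colour. Positive hexagons are defined similarly, and everything below applies to them with signs exchanged.

By Euler's formula, $H$ has one more positive triangle than it has interior vertices. Consider the incidence matrix with a row for each interior vertex and a column for each positive triangle. Its rows are independent modulo every prime. Indeed, a dependence is a function $\phi$ supported inside $H$ with $\mu_+(\phi)=0$. Then $\mu_-(\phi)$ has zero sum at every vertex and vanishes outside $H$, so it is zero by Lemma \ref{orthogonal}. Hence $\phi$ is constant on colour classes, and so is zero.

The signed maximal minors therefore form a primitive integer vector $f_H$ spanning the kernel. By \eqref{balance}, the column of $U$ for any negative triangle outside $H$ restricts on $H$ to a multiple of $f_H$. In particular no entry of $f_H$ is zero. Write $\theta_i$ for the sum of the entries of $f_H$ at $z_i$.

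\begin{proposition}\label{hexagons}
In each of the following cases, $a\geq34$.
\begin{itemize}
\item[(i)] There are a negative and a positive hexagon with disjoint interiors, each containing a stopping set of its own sign.
\item[(ii)] Four paths of length three between vertices $u,u'$ divide $\T$ into four hexagons, alternately negative and positive. Each contains a set of triangles of its own sign that becomes a stopping set when $u$ is identified with $u'$.
\end{itemize}
\end{proposition}
\begin{proof}
Consider the submatrix of $aU$ whose rows are the positive triangles in the negative hexagons and whose columns are the negative triangles in the positive hexagons. We will show that its columns are multiples of a primitive integer vector $f$ with $|f|^2\geq34$. By symmetry its rows are multiples of another such vector $f'$. The submatrix is then a non-zero integer multiple of $f(f')^T$. Its operator norm is at most $a$, so $a\geq|f||f'|\geq34$.

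(i) Take both hexagons as small as possible, let $H$ be the negative one, and put $f=f_H$. Suppose $z_i$ lies in only one triangle of $H$. This triangle is not in the stopping set. Remove it and the adjacent positive triangle. What remains is either a smaller negative hexagon or, by irreducibility, two triangles containing no stopping set. Both are impossible. So each $z_i$ lies in a positive triangle of $H$. By irreducibility again, no interior edge joins two boundary vertices. Thus at least six positive triangles meet $\partial H$, and every positive triangle has at least two interior vertices.

Let $\tau$ be a positive triangle meeting $\partial H$. We claim that $|f_\tau|$ is the number of matchings of the other positive triangles with the interior vertices. This is Kasteleyn's sign argument. Two matchings differ by cycles in the plane incidence graph. Such a cycle does not enclose $\tau$, so it encloses an even number $v$ of nodes. The faces it encloses all have six sides. If there are $e$ of them, Euler's formula shows that half the length of the cycle is $2e+1-v$, which is odd. So all terms of the minor have the same sign.

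As every triangle has at least two available vertices, a matching cannot be unique. Hence $|f_\tau|\geq2$. The numbers $\theta_i$ are not all even, since otherwise $f$ would give a relation modulo 2 supported in $H$. For each $i$, the sum of all entries of $f$ is $\theta_i+\theta_{i+3}$, so at least two of the $\theta_i$ are odd. Therefore $|f|^2\geq4\cdot2^2+2\cdot3^2=34$.

(ii) Let $H$ be one of the negative hexagons, with $z_1=u$ and $z_4=u'$. Rescaling a column of $\mu_-^{-1}$ gives a function $\phi$ on $H$ that sums to zero on negative triangles and to $f_H$ on positive ones. Comparing adjacent triangles shows that values of $\phi$ on one colour differ by integers, so we may take $\phi$ integral. Put $d=\phi(u)-\phi(u')$.

Form a trinity $\T_H$ from $H$ by identifying $u$ with $u'$ and adding two positive triangles. If a prime $\ell$ divides $d$, then $\phi$ gives a non-trivial element of the kernel of $\mu_-$ for $\T_H$ modulo $\ell$, so $\ell\mid a(\T_H)$. Conversely, suppose $\ell\mid a(\T_H)$. A relation on the negative triangles of $\T_H$ has sums $\kappa$ and $-\kappa$ at $u$ and $u'$ in $\T$, and $\kappa\neq0$ by Lemma \ref{orthogonal}. Pairing it with $\phi$ gives $\kappa d=0$, so $\ell\mid d$. Since $a(\T_H)\geq2$ by Lemma \ref{stop}, we get $|d|\geq2$.

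Write $d_1,d_2$ and $f_1,f_2$ for the values of $d$ and $f_H$ in the two negative hexagons. Then $d_1,d_2$ are coprime, as otherwise two of the relations above would combine into a relation for $\T$ supported on these hexagons. A column of our submatrix comes from a single function on both hexagons. So it is a multiple of the primitive vector $f=(d_2f_1,d_1f_2)$.

In $H$ we have $\theta_i=-\phi(z_{i-1})-\phi(z_i)-\phi(z_{i+1})$, and so
\[
d=\theta_3-\theta_2=\theta_5-\theta_6 .
\]
No positive triangle of $H$ contains two consecutive $z_i$, so $|f_H|^2\geq|d|$. If $|f_H|^2=|d|=3$, there would be three positive triangles, each with two boundary vertices. But there would also be two interior vertices, each in at least two of them, which is impossible. Hence $|f|^2\geq9\cdot2+4\cdot4=34$ if $\{|d_1|,|d_2|\}=\{2,3\}$. Otherwise $|f|^2\geq|d_1d_2|(|d_1|+|d_2|)\geq70$.
\end{proof}

\subsection{Holes}\label{holes}

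Now suppose that $\T$ is irreducible, that $a(\T)$ is a prime at most $31$, and that $(P,Q)$ is an obstruction. We aim to show that $n(\T)\geq20$. All statements also hold with $P$ and $Q$ exchanged.

Pull each red vertex apart into one vertex for each block of $P$ or $Q$ there. This can be done within the sphere, since blocks do not cross. The triangles of $P$ then form a complex $\Sigma(P)$ whose 1--skeleton contains $G_V(P)$ and $G_E(P)$. Passing to components, we assume that $\Sigma(P)$ and $\Sigma(Q)$ are connected.

The \emph{degree} of a vertex of $\Sigma(P)$ is the number of its triangles there, and is at least two. A \emph{hole} is a component of the complement of $\Sigma(P)$. The colours repeat cyclically around a hole, so its number of sides is divisible by three.

Suppose three consecutive sides of a hole close up in $\T$. They bound a triangle, which is positive because there is no vertex of degree one. If they close up at a violet or emerald vertex, the hole is that triangle. This has three consequences.
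\begin{itemize}
\item A triangular hole is a positive triangle. It is not in $Q$, as blocks do not cross.
\item The violet and emerald corners of a hole with six or nine sides are at distinct vertices.
\item A hole with six sides is either a positive hexagon, or is \emph{degenerate}, consisting of two positive triangles that share only a red vertex.
\end{itemize}

Let $s(P)$ be the number of triangles of $P$, and $t(P)$ the number of triangular holes. By the first point,
\begin{equation}\label{sum}
n(\T)\geq s(Q)+t(P).
\end{equation}
Call the other holes \emph{large}, and let them have $3h_1,3h_2,\ldots$ sides. Let $X=X_V+X_E+X_R$ be the sum of $\deg-2$ over the vertices, split by colour. Counting sides and using Euler's formula gives
\begin{equation}\label{euler}
s=t+\sum h_i,\qquad t=4+X+\sum(h_i-2).
\end{equation}
By \eqref{sum}, $P$ omits some negative triangle, so by Lemma \ref{orthogonal} it supports no relation. In particular some degree is odd. Each of $X_V,X_E,X_R$ has the parity of $s$. Hence $X\geq2$ and $t\geq6$. If $X=2$, then two vertices of one colour have degree three and all others have degree two.

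\begin{lemma}\label{ear}
Let $H$ be a six-sided hole containing a triangle of $Q$. Possibly after exchanging violet and emerald, some cycle of $G_E(Q)$ enters $H$ at one emerald corner and leaves it at the other. Consequently the two violet--red sides of $H$ lie in different components of $G_V(P)$.
\end{lemma}
\begin{proof}
The triangles of $Q$ in $H$ do not form a stopping set. This is clear if $H$ is degenerate, and otherwise follows from Proposition \ref{hexagons}(i), as $P$ lies outside $H$. Each block of $Q$ lies in one hole, so some violet or emerald corner, say an emerald one, meets exactly one of these triangles. Take a cycle of $G_E(Q)$ through that triangle. It is disjoint from $G_V(P)$ and separates the two sides.
\end{proof}

\begin{lemma}\label{two}
The system $Q$ is not contained in one or two six-sided holes.
\end{lemma}
\begin{proof}
Suppose it is. By Lemma \ref{ear} we may assume that there are two holes, with the same emerald corners $u,u'$, and that in each hole $Q$ meets both $u$ and $u'$. The boundaries of the holes give four paths from $u$ to $u'$, with two further sectors between them.

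If the boundary of such a sector were not embedded in $\T$, it would contain a 3--cycle made of two consecutive sides of one hole and one side of the other. The triangle it bounds cannot be positive, as its sides would then belong to one hole. It cannot be negative, as there would be a vertex of degree one. So the sectors are negative hexagons.

It follows that the holes share no violet vertex. Then neither hole is degenerate, since $Q$ has no vertex of degree one. So the four paths are disjoint except at $u,u'$, and Proposition \ref{hexagons}(ii) applies. This contradicts $a(\T)\leq31$.
\end{proof}

\begin{proposition}\label{twenty}
We have $s(P)+t(P)\geq20$ and $s(P)\geq12$. Hence $n(\T)\geq20$.
\end{proposition}
\begin{proof}
The first claim implies the others, by \eqref{sum} and because $\sum h_i\geq3$ by Lemma \ref{two}. Suppose it fails. By \eqref{euler},
\[
s+t=8+2X+\sum(3h_i-4)\leq19 .
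\]
Given Lemma \ref{two}, there are two cases.

\emph{Case 1: the only large hole has nine sides, and $X\leq3$.} Here $s=8+X$. A curve separating two components of $G_V(P)$ could be routed through large holes and emerald vertices. As the emerald corners of the large hole are distinct, $G_V(P)$ is connected. So it has $2+(X_V+X_R)/2$ faces. All but one of them surround a single emerald vertex $z$ and have $2\deg z$ sides. As there is no bridge, each edge lies on one of these. Hence $s\leq4+2X$, which gives $X\geq4$, a contradiction.

\emph{Case 2: $X=2$, and the large holes have $(9,6)$ or $(6,6,6)$ sides.} Here $s=12$. One colour consists of two vertices of degree three, the \emph{tripods}, and three of degree two, the \emph{bars}. The edges between the other two colours form disjoint circles, of even lengths at least four and total length twelve. View each triangle as a \emph{leg} joining a tripod or bar to a circle. Along a circle, the legs lie on alternate sides.

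Call the two graphs formed by the first colour and one other colour \emph{mixed}. At least one of them is $G_V(P)$ or $G_E(P)$, and so has no bridge. In particular, no single leg disconnects the picture. We go through the possible lengths of the circles.

\emph{Lengths $4,4,4$.} By parity the tripods lie in the same region, which must be the one meeting all three circles. As no leg disconnects, each tripod has one leg on each circle. The triangles along two circles then give a relation modulo 2.

\emph{Lengths $6,6$.} Each of the two discs contains a tripod. An odd number of bars cross the annulus, and as no leg disconnects all three do. Giving the triangles alternating signs along each circle, with opposite signs at each bar, produces a relation modulo 3.

\emph{Lengths $8,4$.} The bars lie in the two discs. The tripods lie in the annulus, each with one leg on the short circle. There are two large holes in the annulus and one in the disc bounded by the long circle, so all have six sides. Both mixed graphs are connected, and the last hole meets only one circle. By Lemma \ref{ear} it contains no triangle of $Q$. This contradicts Lemma \ref{two}.

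\emph{Length $12$.} The tripods lie on one side, each using three consecutive legs there, and the bars lie on the other. In each mixed graph an odd number of bars join the neighbours of one tripod to those of the other, so both graphs are connected. If every bar uses two consecutive legs on its side, this number is one, and both graphs have a bridge. Otherwise the bars are parallel, and there are three large holes, each with six sides. This contradicts Lemma \ref{ear}.
\end{proof}

\section{Proofs of the theorems}\label{proofs}
\subsection{Small primes}

We first prove uniqueness for the values listed in Theorem \ref{main}. Fibred links have a unique incompressible Seifert surface, which deals with $a=1$. Suppose uniqueness fails for a prime $a\leq31$. By Lemma \ref{reduce} and Proposition \ref{necessary} we are in the situation of Section \ref{holes}, so $n(\T)\geq20$.

The only negative stopping set in a bipyramid is the set of all negative triangles, so $\T$ is not a bipyramid. Take $z,z'$, $m$ and $\U$ as in Lemma \ref{collapse}. We use Lemma \ref{size} and \eqref{count} throughout.

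If $m\leq4$ then $a(\U)\leq15$, $n(\U)\geq16$ and $m(\U)\leq8$. This contradicts Lemma \ref{size}(3).

If $m\in\{5,6\}$ then $n(\U)\geq14>m(\U)$, so $\U$ is not a single bipyramid. If it has one member then $a(\U)\geq11$, and otherwise $a(\U)\geq10$. Either way \eqref{count} gives $a\geq34$.

So $m\geq7$ and $a(\U)\leq7$. Suppose $\U$ has more than one member. Then it has two, with values $2,2$ or $2,3$. In the first case \eqref{count} makes $a$ even and greater than 2. In the second, $n(\U)\leq10$, so $m\geq10$ and $a\geq35$.

Hence $\U$ has one member, and the $m$ twists are consecutive. We claim that $n(\U)\geq12$. The vertices between twists are 4--valent, so each of $P,Q$ contains all or none of the triangles of its sign in the twists. If one contains none, the claim follows from Proposition \ref{twenty}. Otherwise, as blocks do not cross, the 4--valent vertices are not red, and so $z,z'$ are red. No block contains two triangles of the twists, since a closest such pair would confine a triangle between them to a block of size one. Thus $s(P)\geq2m$, and $n(\U)\geq s(P)+t(Q)-m\geq13$.

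It follows that $\U$ is a bipyramid. By \eqref{count}, either $n(\U)=12$ and $8\leq m\leq10$, or $n(\U)=14$ and $7\leq m\leq8$.

Suppose the identified vertex is a pole of $\U$. Then $\T$ has three vertices of the colour of $z$. They are joined in pairs by $m,p,q$ arcs, where $p+q=n(\U)$ and $p,q\leq m$. The determinant of the $2\times2$ reduced Laplacian is at least that of its symmetric part, so
\[
a\geq\tfrac14(mp+mq+pq)\geq\tfrac14m\big(2n(\U)-m\big)\geq32 .
\]
Suppose instead that it lies on the equator. All but at most two of the twists between the poles survive in $\T$. This forces $n(\U)=12$ and $m=10$, with both glued edges on the equator. The digraph in the quadrilateral then consists of directed cycles $zv_1\cdots v_5$ and $z'v_5\cdots v_1$. So $c_1=5$ and $a\geq35$. This final contradiction proves uniqueness. \qed

\subsection{Large primes}

Next we show that uniqueness fails for each prime $a\geq37$.

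Say that a series--parallel network has \emph{type} $(p,q)$ if it has $p$ spanning trees, and $q$ once its terminals are identified. An edge has type $(1,1)$. Adding an edge in parallel or in series changes $(p,q)$ to $(p+q,q)$ or $(p,p+q)$. So every pair of coprime positive integers occurs.

\begin{construction}
Embed the complete graph on violet vertices $A,B,C,D$ in $\mathbb S^2$. Replace $AD$ by two parallel edges, and $BD$ by a network of type $(p,q)$. Subdivide every edge with an emerald vertex, and let $u,u'$ be the vertices on $AB,CD$. The result is the Seifert graph of a special alternating diagram.

The red vertex $r$ of the face $ABC$ lies on a path $u,r,C,u'$, and the other three original faces give similar paths. These divide the trinity into hexagons containing the networks $AC,CB,BD,DA$, which are alternately negative and positive. Let $P$ consist of the negative triangles in the negative hexagons, with one block at each red vertex. Define $Q$ likewise. The blocks do not cross.

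We allow either or both of the following modifications.
\begin{itemize}
\item[($\alpha$)] Add an edge from $A$ to $u'$ across the face $ACD$.
\item[($\beta$)] Split $B$ into a vertex $B'$ on $BC$ and a vertex $B''$ on $BD$, each joined to $u$.
\end{itemize}
Each splits one vertex of the trinity into a part carrying its triangles of $P$ and a part carrying its triangles of $Q$. So $P$ and $Q$ persist, with the same graphs.
\end{construction}

Adding an edge between the terminals of one of the four networks gives a 2--connected plane graph. Each component of $G_V(P)$ is the vertex--face incidence graph of such a graph, and so is 2--connected. The graph $G_E(P)$ is a subdivision of the duals of two networks, joined into a ring by paths through $u$ and $u'$. It too is 2--connected. The same holds for $Q$. By Proposition \ref{sufficient}, all these links have more than one incompressible Seifert surface.

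We compute $a$ from the violet digraph, which has a directed cycle around each emerald vertex. Eliminating the interior of the network $BD$ contributes a factor $q$ and leaves an edge of weight $c=p/q$. Put $\delta=0$ if ($\alpha$) is made, and $\delta=1$ otherwise. With origin $A$, the matrix--tree theorem shows that $a/q$ is
\[
\begin{vmatrix}2+c&-1&-c\\-1&3&-\delta\\-c&-1&3+c\end{vmatrix}
\quad\text{or}\quad
\begin{vmatrix}3&-1&0&-\delta\\-1&2&-1&0\\0&0&1+c&-c\\-1&0&-c&3+c\end{vmatrix},
\]
without or with ($\beta$). The vertices are ordered $B,C,D$ and $C,B',B'',D$ respectively. So with neither modification, ($\alpha$) alone, ($\beta$) alone and both, we get
\[
a=11p+13q,\qquad 13p+15q,\qquad 17p+13q,\qquad 19p+15q.
\]
With $p,q\geq1$, the first form represents every integer above $143$. It also represents every prime from $37$ to $139$ except $41,43,47,53,67,71,73,97$. The second represents $41,43,67,71,73,97$. The third and fourth represent $47$ and $53$ at $(2,1)$. When $a$ is prime, $p$ and $q$ are automatically coprime.

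By doubling crossings and applying Proposition \ref{fibre}, we obtain special alternating knots. \qed

\subsection{Composite numbers}

It remains to prove Theorem \ref{many}, which also completes the proof of Theorem \ref{main}. Write $a=kl$ with $k,l\geq2$.

\begin{construction}
Take the positive special alternating diagrams whose Seifert graphs are cycles of lengths $2k,2,\ldots,2,2l$, with $N+1$ diagrams in all. Their canonical surfaces are unknotted annuli, with cores $x_0,\ldots,x_N$. Form their connected sum in a row, along distinct Seifert discs $\Delta_1,\ldots,\Delta_N$. Then $x_{j-1}$ and $x_j$ cross $\Delta_j$ in two parallel arcs.

Plumb two negative Hopf bands on top of each $\Delta_j$. Their cores $y_j,y'_j$ cross $\Delta_j$ in two parallel arcs, oriented the same way, each meeting $x_{j-1}$ and $x_j$ once. The crossings inside $\partial\Delta_j$ are negative and those outside are positive, so the diagram is alternating.

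Finally, double crossings to obtain a knot $K$, with canonical surface $F$. The cores of these last Hopf bands are disjoint, and each meets just one of the earlier cores. We have $a(K)=kl$, and the cores form a basis of $H_1(F)$.
\end{construction}

The complement of an unknotted annulus with $k$ full twists is obtained from the product by a surgery on the core, whose slope meets the surface framing $k$ times. For a Hopf band this is the same as regluing by a Dehn twist. Under Murasugi sum these descriptions are stacked one above another (see \cite{G2}). Thus the exterior of $K$ is obtained from $F\times\mathbb S^1$ by such surgeries on level copies of the cores. We may put $y_j$ and $y'_j$ on the same level, and their twists have the same sign.

Treat $y_j\cup y'_j$ as a single curve. The graph recording which curves meet in $F$ is then a tree. Working outwards from a root, we can therefore slide the curves around $\mathbb S^1$ to any distinct levels. Place
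\[
x_0,\ y_1\cup y'_1,\ x_1,\ \ldots,\ y_N\cup y'_N,\ x_N
\]
at increasing levels inside a slab $F\times[0,1]$, and the other curves outside it. After surgery the outside is still a product. The surface $F_0=F\times\{0\}$ is a minimal genus Seifert surface, and its complement is the surgered slab.

\begin{construction}
Let $\mathcal L_0=x_0$ and $\mathcal L_j=y_j\cup y'_j\cup x_j$. In the diagram on $F$, the only crossings between different $\mathcal L_j$ are those where $x_{j-1}$ passes under $y_j$ and $y'_j$. For each $j$ these two crossings lie in a small disc $D_j$.

Keeping the same diagram, isotope the link so that $\mathcal L_0,\ldots,\mathcal L_N$ lie in layers of \emph{decreasing} height, except that over $D_j$ the arcs of $y_j,y'_j$ rise to pass above $x_{j-1}$. Take the level surface between $\mathcal L_{j-1}$ and $\mathcal L_j$. Over $D_j$, add an unknotted arch that encloses the two rising arcs and under which $x_{j-1}$ passes. Call the result $S_j$.
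\end{construction}

The $S_j$ miss the link, $F_0$ and each other. They are Seifert surfaces for $K$ of genus $g(K)+1$. Before surgery, each side of $S_j$ in the slab is a product with one 1--handle attached.

\begin{lemma}\label{handle}
Let $C$ be obtained from $F\times[0,1]$ by attaching a 1--handle to $F\times\{1\}$, and let $S$ be its upper boundary. Let $\gamma\subset S$ be a simple closed curve that is primitive in $H_1(C)$ and runs over the handle algebraically at least twice. Perform surgery on a copy of $\gamma$ pushed into $C$, with slope meeting the surface framing at least twice. Then $S$ is incompressible in the result.
\end{lemma}
\begin{proof}
A non-separating compressing disc for $S$ in $C$ is homologous to the cocore of the handle, up to sign, and so meets $\gamma$ at least twice. A separating one cuts $C$ into a product and a solid torus. The curve $\gamma$ cannot lie in the product, as it runs over the handle. It cannot lie in the solid torus, as it would not be primitive. So it meets this disc at least twice as well.

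The surgered manifold is $C$ with a solid torus attached along an annular neighbourhood of $\gamma$, which winds at least twice around the solid torus. In both pieces, the annulus and the remaining part of $S$ are incompressible, and there is no disc with boundary in their union that crosses the annulus exactly once. The usual innermost circle and outermost arc argument now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Let $2\leq j\leq N$. Let $C$ be the lower side of $S_j$ before surgery, and $Y_j$ the lower side after surgery. The curves of $\mathcal L_j,\ldots,\mathcal L_N$ can be placed on parallel copies of $S_j$ in $C$, in their original order, with $x_N$ nearest to $S_j$. Only $y_j$ and $y'_j$ run over the handle.

After the Hopf band surgeries we have $C$ again, with $x_N$ replaced by a curve $\gamma$. This is the image of $x_N$ under Dehn twists along
\[
y_N\cup y'_N,\ x_{N-1},\ \ldots,\ x_j,\ y_j\cup y'_j,
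\]
in that order. We follow its homology class. If the coefficient of $x_i$ is $\pm b$, the next twists add $\pm b(y_i+y'_i)$, and the twist after that adds $\pm2b\,x_{i-1}$. So $\gamma$ runs over the handle algebraically $2^{N-j+1}$ times. It is primitive, since the coefficient of $x_N$ stays equal to 1. By Lemma \ref{handle}, $S_j$ is incompressible in $Y_j$.

On the upper side, $x_0$ is nearest to $S_j$ and only $x_{j-1}$ runs over the handle. The same calculation gives a primitive curve running over it $2^{j-1}\geq2$ times. Hence $S_j$ is incompressible in the complement of $F_0$, and so in the exterior of $K$.

The quotient of $H_1(Y_j,F_0)$ by the core of the surgery solid torus of $x_N$ is $H_1(C,F_0)/[\gamma]$, of order $2^{N-j+1}$. These orders are distinct, so the region of the slab between two different $S_j$ is not a product. The other region between them contains $F_0$, which has smaller genus, so it is not a product either. Thus $F_0,S_2,\ldots,S_N$ are pairwise non-isotopic, as required.
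\end{proof}

\subsection{Limitations of the constructions}

The knots in Theorem \ref{many} need two non-fibred Murasugi summands. For a prime $a\geq37$ we have produced only two disjoint surfaces, and we do not know whether the number of disjoint incompressible Seifert surfaces is then bounded in terms of $a$. The diagrams used for Theorem \ref{many} are also not special, so we have not decided whether Theorem \ref{juhasz} extends to incompressible surfaces for special alternating links.

\end{document}
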